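\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\title{Completeness of the K\"ahler metric induced by the Robin function}
\author{Claude}
\date{Autonomous unpublished manuscript}

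\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the K\"ahler metric induced by the Robin function of a smoothly bounded pseudoconvex domain in $\bC^n$ need not be complete. This settles a problem left open by Levenberg and Yamaguchi in 1991. There are counterexamples with real analytic boundary for every $n\ge 2$. We also prove that the metric is complete for all domains with \emph{removable twist}. This condition is necessary and sufficient if the Levi form degenerates quadratically along finitely many closed curves. As a consequence, completeness is not invariant under polynomial automorphisms of $\bC^n$.
\end{abstract}

\tableofcontents

\section*{Introduction}

A bounded pseudoconvex domain $D\subset\bC^n$, $n\ge2$, with smooth boundary carries several distinguished metrics. The Bergman metric is always complete \cite{O}, and there is always a complete K\"ahler-Einstein metric \cite{CY}. The Kobayashi metric was recently shown by Edigarian \cite{E} to be complete if the boundary is of finite type, in particular if it is real analytic, but not for all smooth boundaries.

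A further metric comes from Newtonian potential theory. Let $\Lambda(p)<0$ be the value at the pole $p$ of the regular part of the Green function of $D\subset\bR^{2n}$. Yamaguchi \cite{Y} discovered that $\log(-\Lambda)$ is a strictly plurisubharmonic exhaustion function. The resulting K\"ahler metric $g$, known as the $\Lambda$-metric, is the subject of the memoir \cite{LY} by Levenberg and Yamaguchi. They found sufficient conditions for its completeness, which cover strictly pseudoconvex domains and convex domains. They left open whether it is complete for every smoothly bounded pseudoconvex domain. The strictly pseudoconvex case was studied in detail by Borah and Verma \cite{BV}. As far as we know, the general problem has remained open.

In this paper we answer it in the negative and identify the boundary invariant which is responsible. The simplest counterexample is
\[
\big\{(z,w)\in\bC^*\times\bC \;\big|\; |w+e^{i\log|z|^2}|^2+(\log|z|^2)^4<1\big\},
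\]
a real analytic variant of the worm domain of Diederich and Forn\ae ss \cite{DF}. It is strictly pseudoconvex except along one circle, and it contains a spiral of finite length which winds towards that circle.

Our approach is taken from the work of Cort\'es, Dyckmanns and Suhr \cite{CDS} on projective special K\"ahler and quaternionic K\"ahler manifolds. Their K\"ahler metrics are quotients of a cone by $\bC^*$ and have a potential $\cK=-\log f$, where $f$ vanishes at the boundary. They prove completeness by choosing a holomorphic slice of the cone on which the metric dominates $(d\log f)^2$ \cite[Thm.\ 7]{CDS}. They then show that completeness survives when a term of the metric is twisted by a one-form, provided that the metric dominates this form \cite[Lemma 17, Prop.\ 25]{CDS}. We use both steps. The Robin function is homogeneous under complex dilations, and a suitable slice shows that $g$ dominates $(d\log\delta-\alpha)^2$, where $\delta$ is the distance to the boundary and $\alpha$ is a one-form on the boundary. Completeness then depends on whether the twist $\alpha$ can be absorbed.

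The form $\alpha$ is essentially that of D'Angelo \cite{DA}, whose periods were related to the $\bar\p$-Neumann problem by Boas and Straube \cite{BS}. In complex analysis, bounds for the gradient of a K\"ahler potential go back to Donnelly and Fefferman \cite{DoF}. For the potential $-\log\delta$ they were studied by Ohsawa and Sibony \cite{OS} and by Herbig and McNeal \cite{HM}.

The first section collects the facts about the Robin function which we need, including the variation formula of \cite{LY}. In the second section we prove the lower bound for $g$, see Theorem \ref{estThm}. It holds for every smoothly bounded pseudoconvex domain.

In the third section we define domains with removable twist and deduce that they are complete, see Theorem \ref{complThm}. This class contains all domains with a defining function which is plurisubharmonic at the boundary.

In the fourth section we show that certain closed curves in the boundary force incompleteness (Theorem \ref{incomplThm}) and obtain the counterexamples (Corollary \ref{mainCor}). For domains whose Levi form degenerates quadratically along closed curves, there is no other obstruction (Theorem \ref{iffThm}). In particular, our counterexamples become complete after an arbitrarily small quadratic shear, see Example \ref{shearEx}.

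\section{Preliminaries}

Throughout, $D\subset\bC^n$, $n\ge2$, is a bounded pseudoconvex domain with $C^\infty$ boundary. The letters $C$ and $k$ denote positive constants, which may change from line to line. They depend on $D$ and on other fixed data, but not on the points and vectors under consideration. The same applies to the constants implicit in $O(\cdot)$.

\subsection{Invariants of the boundary}

We write $(Y,Z)=\sum Y^j\bar Z^j$ and $\la Y,Z\ra=\Re(Y,Z)$. Let $\delta=\dist(\cdot,\p D)$, and let $r$ be a smooth defining function which agrees with the signed distance near $\p D$. Thus $r=-\delta$ on the inner side, and $\nu=\grad r$ is the outer unit normal. Subscripts $j$ and $\bar j$ denote derivatives with respect to $z^j$ and $\bar z^j$, so that $\sum r_jY^j=\frac12(Y,\nu)$. Near $\p D$ the nearest point projection $\pi$ onto $\p D$ is smooth.

The tangent bundle of $\p D$ splits as $H\oplus\bR T$, where $H=\{Y\mid (Y,\nu)=0\}$ and $T=i\nu$. We put $Y^H=Y-(Y,\nu)\nu$. Let $S=d\nu$ be the shape operator of $\p D$, and let $S^HY=(SY)^H$ for $Y\in H$. The Levi form
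\[
\cL(Y,Z)=\sum r_{j\bar l}Y^j\bar Z^l,\qquad \cL(Y)=\cL(Y,Y),
\]
is positive semi-definite on $H$. Its trace on $H$ is denoted by $\tr\cL$.

\begin{Def}
The \textbf{twist form} $\alpha$ and the quadratic form $Q$ on $H$ are
\[
\alpha(Y)=\la S(iY),T\ra,\qquad Q(Y)=\cL(Y)+|S^HY|^2+|S^H(iY)|^2 .
\]
\end{Def}

The real Hessian of $r$ annihilates $\nu$ and restricts to $\la S\cdot,\cdot\ra$ on $T\p D$. Hence, for $Y\in H$,
\begin{gather}
4\cL(Y)=\la SY,Y\ra+\la S(iY),iY\ra,\qquad 4\Re\cL(Y,\nu)=\alpha(Y),\label{LeviEq}\\
i(Y,ST)=\alpha(Y)+i\la SY,T\ra .\label{alphaEq}
\end{gather}

\subsection{The Robin function and its metric}

Let $G_p=G(\cdot,p)$ be the Green function of $D\subset\bR^{2n}$ with pole $p$. It vanishes on $\p D$, and $G_p(z)-|z-p|^{2-2n}$ is harmonic in $D$. We put $P_p=-\p_\nu G_p>0$ on $\p D$. Every harmonic function $v$ which is continuous on $\bar D$ satisfies
\begin{equation}\label{PoissonEq}
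v(p)=c_n\int_{\p D}vP_p\,d\sigma,\qquad c_n^{-1}=(2n-2)\operatorname{vol}(S^{2n-1}).
\end{equation}

\begin{Def}
The \textbf{Robin function} of $D$ is $\Lambda(p)=\lim_{z\to p}(G_p(z)-|z-p|^{2-2n})<0$. The \textbf{$\Lambda$-metric} is
\[
g(X)=\sum\cK_{j\bar l}X^j\bar X^l,\qquad \cK=\log(-\Lambda).
\]
\end{Def}

For $p$ near $\p D$ we shall use unitary affine coordinates in which $\pi(p)=0$ and $\nu(0)=e_n$. Near $0$ the boundary is then the image of a graph map $\iota$, defined near the origin of the tangent space. The coordinates on that space are $x=(z^1,\ldots,z^{n-1},\Im z^n)$. The following facts are classical.

\begin{Lem}\label{GreenLem}
Let $p\in D$ and $\delta=\delta(p)$.
\begin{enumerate}
\item[(i)] $k\le\delta^{2n-2}|\Lambda(p)|\le C$, and $P_p\ge k\delta$ on $\p D$.
\item[(ii)] $|\nabla^jG_p(z)|\le C\delta|z-p|^{1-2n-j}$ for $j=1,2$ and $z\in\bar D$ with $|z-p|\ge\delta/2$.
\item[(iii)] As $\delta\to0$, the functions $\tilde P(x)=\delta^{2n-1}P_p(\iota(\delta x))$ converge on $\{|x|\le1\}$, with all derivatives and uniformly in $\pi(p)$, to
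\[ P_\infty(x)=(4n-4)(1+|x|^2)^{-n}.\]
\end{enumerate}
\end{Lem}

\begin{proof}
The domain contains a ball of fixed radius tangent at $\pi(p)$, and it is disjoint from another such ball. Dilate by $1/\delta$. The Green functions of the first ball and of the exterior of the second are explicit, and both converge to the Green function of a half-space. By monotonicity in the domain, so does the Green function of the dilated domain. This gives the bounds for $\Lambda$, and boundary Schauder estimates give (iii). The lower bound for $P_p$ is Hopf's lemma for the positive harmonic functions $p\mapsto P_p(z)$. Finally, $G_p(z)\le C\delta|z-p|^{1-2n}$, see \cite{W}, and (ii) follows by Schauder estimates on $\bar D\cap B(z,|z-p|/2)$.
\end{proof}

\subsection{The variation formula}

Given $p\in D$, $X\in\bC^n$ and $\lambda\in\bC$, we consider the holomorphic vector field $V$ and the function $a$ on $\p D$ defined by
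\[
V(z)=X+\lambda(z-p),\qquad a=(V,\nu).
\]
Let $u$ be the harmonic function on $D$ with boundary values $-\frac12P_p\,a$. The next result is a special case of the second variation formula of Levenberg and Yamaguchi \cite{LY}. We prove it in the form in which it will be used.

\begin{Prop}\label{varProp}
With $|\bar\p u|^2=\sum|u_{\bar j}|^2$, we have
\begin{multline}\label{varEq}
|\Lambda(p)|\Big(g(X)+|(n-1)\lambda+\p\cK(X)|^2\Big)\\
=c_n\int_{\p D}\big(\cL(V^H)+|a|^2\tr\cL\big)P_p^2\,d\sigma+8c_n\int_D|\bar\p u|^2 .
\end{multline}
\end{Prop}

\begin{proof}
The complex flow $\Phi_t$, $t\in\bC$, of $V$ consists of similarities with linear part $e^{\lambda t}$. So the Green function and the Robin constant of $\Phi_t^{-1}(D)$ at $p$ are
\[
\hat G(t,z)=|e^{\lambda t}|^{2n-2}G(\Phi_tz,\Phi_tp),\qquad \hat\Lambda(t)=|e^{\lambda t}|^{2n-2}\Lambda(\Phi_tp).
\]
The functions $\p_t\hat G$ and $v=\p_t\p_{\bar t}\hat G$, evaluated at $t=0$, are harmonic in $D$ and smooth on $\bar D$. The first has boundary values $\sum V^j(G_p)_j=-\frac12P_pa$, so it equals $u$. The left-hand side of \eqref{varEq} is $-\p_t\p_{\bar t}\hat\Lambda(0)=-v(p)$.

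Both $\hat G$ and $r(\Phi_tz)$ vanish on the hypersurface $\{\Phi_tz\in\p D\}\subset\bC\times\bC^n$. At $t=0$ their complex Hessians on its complex tangent space therefore differ by the factor $-P_p$. We evaluate them on the complex tangent vectors $r_j\p_t-\frac a2\p_{z^j}$ and sum over $j$. Since $\sum|r_j|^2=\frac14$ and $G_p$ is harmonic, we obtain
\[
\tfrac14v-\Re\Big(\bar a\sum r_ju_{\bar j}\Big)=-P_p\sum_j\cL\big(r_jV-\tfrac a2e_j\big)
=-\tfrac14P_p\big(\cL(V^H)+|a|^2\tr\cL\big).
\]
The last equality is seen in unitary coordinates with $\nu=e_n$ at the given point. Multiplying by $-4P_p$ and using $P_p\bar a=-2\bar u$ gives
\[
-vP_p=\big(\cL(V^H)+|a|^2\tr\cL\big)P_p^2+8\Re\Big(\bar u\sum r_ju_{\bar j}\Big).
\]
As $u$ is harmonic, the divergence theorem yields $\int_{\p D}\bar u\sum r_ju_{\bar j}\,d\sigma=\int_D|\bar\p u|^2$. The claim now follows from \eqref{PoissonEq}.
\end{proof}

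Formula \eqref{varEq} computes the complex Hessian of the homogeneous function $|\mu|^{2n-2}|\Lambda(p)|$ on the cone $D\times\bC^*$. The parameter $\lambda$ is the slope of a holomorphic slice of this cone. Every $\lambda$ gives an upper bound for $g(X)$. Lower bounds are obtained from the choice
\begin{equation}\label{lambdaEq}
\lambda=-\frac{\p\cK(X)}{n-1}.
\end{equation}

\begin{Cor}\label{crudeCor}
If $\lambda$ is given by \eqref{lambdaEq}, then $g(X)\ge k\,\delta(p)^{2n}(|X|^2+|\lambda|^2)$. In particular, $g$ is positive definite.
\end{Cor}

\begin{proof}
A boundary point farthest from the origin is strictly pseudoconvex. On a fixed neighbourhood $U\subset\p D$ of it we have $\cL(V^H)+|a|^2\tr\cL\ge k|V|^2$. The fields $V$ form a finite-dimensional vector space, and only $V=0$ vanishes on $U$. Since $p$ ranges over a bounded set, $\int_U|V|^2d\sigma\ge k(|X|^2+|\lambda|^2)$. Now apply \eqref{varEq} and Lemma \ref{GreenLem} (i).
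\end{proof}

\section{A twisted gradient estimate}

In this section we bound $g$ from below in terms of the invariants of the boundary. No assumption is made on the set of weakly pseudoconvex points.

\begin{Th}\label{estThm}
Let $p\in D$ be sufficiently close to $\p D$. Then for all $X\in\bC^n$
\[
g(X)\ge k\left(\big(d\log\delta(X)-\alpha(X^H)\big)^2+Q(X^H)+\frac{|d\pi(X)-X^H|^2}{\delta^2}\right),
\]
where $X^H$, $\alpha$ and $Q$ are taken at $\pi(p)$.
\end{Th}

\begin{proof}
We put $\xi=\pi(p)$, $\delta=\delta(p)$ and $\|X\|=\sqrt{g(X)}$, and we choose $\lambda$ as in \eqref{lambdaEq}. The main point is that $V$ is then almost complex tangent to $\p D$ near $\xi$.

\begin{Lem}\label{jetLem}
If $\delta$ is sufficiently small, then
\[
|a(\xi)|\le C\delta\|X\|,\qquad |da_\xi|\le C\|X\|,\qquad \cL_\xi(V^H)\le C\delta\|X\|^2 .
\]
\end{Lem}

\begin{proof}
We use the coordinates of Lemma \ref{GreenLem} (iii). Functions on $\p D$ are regarded as functions on the unit ball $B=\{|x|\le1\}$ by means of $x\mapsto\iota(\delta x)$. Put $\tilde a=a/\delta$. Let $F_j=\delta^{2n-1}u_{\bar j}$, regarded as a harmonic function on the dilated domain $\tilde D=\delta^{-1}D$. By \eqref{varEq} and Lemma \ref{GreenLem},
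\begin{equation}\label{L2Eq}
\int_B\cL(V^H)\,dx\le C\delta\|X\|^2,\qquad
\sum_j\int_{\tilde D}|F_j|^2=\delta^{2n-2}\int_D|\bar\p u|^2\le C\|X\|^2 .
\end{equation}
By Corollary \ref{crudeCor},
\begin{equation}\label{crudeEq}
|X|+|\lambda|\le C\delta^{-n}\|X\| .
\end{equation}

Let $\varphi$ be a smooth function with support in the interior of $B$. Multiplying a suitable extension of $\varphi$ by the dilated defining function, we obtain a function $\Psi$ with the following properties. It is supported in a ball of fixed radius, it vanishes on $\p\tilde D$, it satisfies $\p_\nu\Psi\,d\sigma=\varphi\,dx$ on $\p\tilde D$, and $|\Delta\Psi|\le C\|\varphi\|_{C^2}$. Green's identity and \eqref{L2Eq} give
\begin{equation}\label{traceEq}
\Big|\int_B\varphi F_j\,dx\Big|=\Big|\int_{\tilde D}F_j\,\Delta\Psi\Big|\le C\|\varphi\|_{C^2}\|X\| .
\end{equation}

Consider the section $L=e_1^H$ of $H$ and the tangential operator $\bar L=\sum\bar L^j\p_{\bar z^j}$. Since $V$ is holomorphic and $a=2\sum r_jV^j$, we have
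\[
\bar La=2\cL(V,L)=2\cL(V^H,L)+2a\,\cL(\nu,L).
\]
Applying $\bar L$ to the boundary values $u=-\frac12P_pa$, we find
\[
-2\sum\bar L^jF_j=m\,\tilde a+2\tilde P\,\cL(V^H,L),\qquad
m:=\delta^{2n}\big(\bar LP_p+2\cL(\nu,L)P_p\big).
\]
By Lemma \ref{GreenLem} (iii), $m$ converges in $C^2(B)$ as $\delta\to0$ to $\p P_\infty/\p\bar z^1$, which vanishes only on $\{z^1=0\}$. Pseudoconvexity and the Cauchy-Schwarz inequality give $|\cL(V^H,L)|^2\le C\cL(V^H)$. Hence \eqref{L2Eq} and \eqref{traceEq} imply
\begin{equation}\label{weakEq}
\Big|\int_B\varphi\,m\,\tilde a\,dx\Big|\le C\|\varphi\|_{C^2}\|X\| .
\end{equation}

Before dilation, the derivatives of $a$ of any fixed order are $O(|X|+|\lambda|)$. If $A$ denotes the Taylor polynomial of degree $n$ of $\tilde a$ at $x=0$, then \eqref{crudeEq} shows that on $B$
\[
|\tilde a-A|\le C\delta^n(|X|+|\lambda|)\le C\|X\| .
\]
Fix a cut-off function $\chi\ge0$, $\chi\not\equiv0$, with support in the interior of $B$, and fix a norm $|\cdot|$ on the polynomials of degree at most $n$. Taking $\varphi=\chi\,\overline{mA}$ in \eqref{weakEq}, we obtain
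\[
k|A|^2\le\int_B\chi\,|m|^2\,|A(x)|^2dx\le C|A|\,\|X\| .
\]
The first inequality holds for small $\delta$, because the limit of $m$ is nonzero almost everywhere and the space of polynomials is finite-dimensional. Thus $|A|\le C\|X\|$. The constant and linear terms of $A$ are $a(\xi)/\delta$ and $da_\xi$, which proves the first two claims.

In the same way, $\cL(V^H)$ differs on $B$ from its Taylor polynomial $A'$ of degree $2n$ by at most $C\delta^{2n+1}(|X|+|\lambda|)^2\le C\delta\|X\|^2$. Since $\cL(V^H)\ge0$, we conclude from \eqref{L2Eq} that
\[
\cL_\xi(V^H)=A'(0)\le C\int_B|A'(x)|\,dx\le C\delta\|X\|^2 .\qedhere
\]
\end{proof}

From now on all boundary data are evaluated at $\xi$. Since $p=\xi-\delta\nu$, we have $V(\xi)=X+\lambda\delta\nu$. Therefore
\begin{equation}\label{aEq}
V^H=X^H,\qquad a=(X,\nu)+\lambda\delta,
\end{equation}
and for $Y\in T_\xi\p D$
\begin{equation}\label{daEq}
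da(Y)=\lambda(Y,\nu)+(X^H,SY)+a\,(\nu,SY).
\end{equation}
For $Y\in H$ the first term in \eqref{daEq} vanishes, and
\[
(X^H,SY)=\la S^HX^H,Y\ra-i\la S^H(iX^H),Y\ra .
\]
So Lemma \ref{jetLem} gives $Q(X^H)\le C\|X\|^2$.

For $Y=T$, Lemma \ref{jetLem} and \eqref{daEq} give $\lambda=i(X^H,ST)+O(\|X\|)$. We insert this into \eqref{aEq} and use \eqref{alphaEq}:
\begin{equation}\label{normalEq}
(X,\nu)=-\delta\big(\alpha(X^H)+i\la SX^H,T\ra\big)+O(\delta\|X\|).
\end{equation}
As $d\delta(X)=-\Re(X,\nu)$, the real part of \eqref{normalEq} reads
\[
d\log\delta(X)=\alpha(X^H)+O(\|X\|).
\]
Finally we differentiate the identity $p=\pi(p)-\delta(p)\nu(\pi(p))$ and take the tangential part. By the imaginary part of \eqref{normalEq} and the bound for $S^HX^H$,
\[
(1-\delta S)\,d\pi(X)=X^H+\Im(X,\nu)\,T=(1-\delta S)X^H+O(\delta\|X\|).
\]
Hence $d\pi(X)=X^H+O(\delta\|X\|)$, and the theorem is proven.
\end{proof}

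\begin{Rem}
Let $c$ be a curve of finite length which is not contained in any compact subset of $D$. Then $\delta\circ c\to0$, and by Theorem \ref{estThm} the function $\log\delta(c(t))-\int^t\alpha(\dot c^H)$ converges. So the integral of $\alpha$ along $c$ tends to $-\infty$, and $c$ has infinite Euclidean length. Unbounded twist is thus the only possible source of incompleteness.
\end{Rem}

\section{Domains with removable twist}

The twist in Theorem \ref{estThm} can be absorbed if it is dominated by $Q$ after a change of the defining function.

\begin{Def}
The domain $D$ has \textbf{removable twist} if there are a function $h\in C^1(\p D)$ and a constant $C$ such that
\[
\big(\alpha(Y)-dh(Y)\big)^2\le C\,Q(Y)\qquad\text{for all } Y\in H .
\]
\end{Def}

\begin{Th}\label{complThm}
The $\Lambda$-metric of a domain with removable twist is complete. Moreover, the distance from a fixed point to $p\in D$ is at least $k\log(1/\delta(p))-C$.
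\end{Th}

\begin{proof}
Let $f$ be a positive $C^1$ function on $D$ which equals $\delta\,e^{-h\circ\pi}$ near $\p D$. There we have
\[
d\log f(X)=\big(d\log\delta(X)-\alpha(X^H)\big)+(\alpha-dh)(X^H)-dh\big(d\pi(X)-X^H\big).
\]
By Theorem \ref{estThm}, each of the three terms is $O(\sqrt{g(X)})$. On the remaining compact part of $D$ the metric is positive definite. So $g\ge k\,(d\log f)^2$ on all of $D$, and every curve from $p_0$ to $p$ has length at least $\sqrt k\,|\log f(p)-\log f(p_0)|$. Since $\log f-\log\delta$ is bounded, this is the claimed estimate. It shows that closed bounded sets are compact.
\end{proof}

\begin{Cor}
The $\Lambda$-metric is complete if $Q$ is positive definite. It is also complete if $D$ has a smooth defining function whose complex Hessian is positive semi-definite on $\bC^n$ at all boundary points.
\end{Cor}

\begin{proof}
In the first case take $h=0$. In the second case write the defining function as $e^\phi r$. At a boundary point and for $Y\in H$, its complex Hessian takes the value $e^\phi\cL(Y)$ on $(Y,Y)$. By \eqref{LeviEq}, the real part of its value on $(Y,\nu)$ is $\frac14e^\phi(\alpha(Y)+d\phi(Y))$. The Cauchy-Schwarz inequality gives $(\alpha(Y)+d\phi(Y))^2\le C\cL(Y)$, so we can take $h=-\phi$.
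\end{proof}

In particular, we recover the completeness for strictly pseudoconvex and for convex domains proven in \cite{LY}.

\section{Incompleteness of the $\Lambda$-metric}

\subsection{Twisted flat loops}

We now show that the twist cannot always be removed, and that it can bring the boundary to finite distance.

\begin{Def}
A smooth closed curve $\gamma$ in $\p D$ is a \textbf{flat loop} if
\[
\dot\gamma\in H\quad\text{and}\quad S^H\dot\gamma=S^H(i\dot\gamma)=0
\]
at all of its points. A flat loop is \textbf{twisted} if $\oint\alpha(\dot\gamma)\neq0$.
\end{Def}

By \eqref{LeviEq}, a flat loop satisfies $\cL(\dot\gamma)=0$. Along a flat loop we also have $\dot\nu=S\dot\gamma\in\bR\,i\nu$, so the complex tangent hyperplane $H$ is constant.

\begin{Th}\label{incomplThm}
If $\p D$ contains a twisted flat loop, then the $\Lambda$-metric of $D$ is incomplete.
\end{Th}

\begin{Ex}\label{wormEx}
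We use coordinates $(z,w,z')\in\bC^*\times\bC\times\bC^{n-2}$ and put $s=\log|z|^2$. Let $D_n=\{\rho<0\}$, where
\[
\rho=|w+e^{is}|^2+s^4+e^{s^2}|z'|^2-1 .
\]
This is a bundle of ellipsoids over the annulus $\{|s|<1\}$, and hence a bounded domain. If the derivatives of $\rho$ in $w$ and $z'$ vanish at a boundary point, then $w=-e^{is}$, $z'=0$ and $s^4=1$, so that $\p\rho/\p s=4s^3\ne0$. The boundary is therefore a real analytic hypersurface. It contains the circle
\[
W=\{|z|=1,\ w=0,\ z'=0\}.
\]

To compute the Levi form, we take a local branch $\tau=s+iy$ of $\log z^2$ with bounded $y$. We use the holomorphic coordinates $\tau$, $\omega=we^{-i\tau/2}$ and $\zeta=z'e^{-i\tau/2}$. The local defining function
\[
e^y\rho=|\omega|^2+2\Re(\omega e^{-i\tau/2})+s^4e^y+e^{s^2}|\zeta|^2
\]
has the complex Hessian
\[
|d\omega|^2+e^{s^2}|d\zeta+s\zeta\,d\tau|^2+\Big(\tfrac12e^{s^2}|\zeta|^2+\tfrac14(12s^2+s^4)e^y\Big)|d\tau|^2 .
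\]
On $\p D_n$ this is at least $k\big(|d\omega|^2+|d\zeta|^2+(s^2+|\zeta|^2)|d\tau|^2\big)$. On $H$ the equation $\p(e^y\rho)=0$ implies
\[
|\omega|\,|d\tau|\le C\big(|d\omega|+|d\zeta|+(|s|+|\zeta|)|d\tau|\big).
\]
Combining these two estimates, we obtain for $\xi\in\p D_n$ and $Y\in H_\xi$
\begin{equation}\label{quadrEq}
\cL_\xi(Y)\ge k\,\dist(\xi,W)^2|Y|^2 .
\end{equation}
So $D_n$ is pseudoconvex, and strictly so outside $W$.

Write $w=w_1+iw_2$. Then
\[
\rho=2w_1\cos s+2w_2\sin s+|w|^2+s^4+e^{s^2}|z'|^2 .
\]
Along $W$ we find $\nu=\p_{w_1}$, $T=\p_{w_2}$, $H=\{dw=0\}$ and
\[
\la SY,Y\ra=2\,ds(Y)\,dw_2(Y)+dw_2(Y)^2+|dz'(Y)|^2 .
\]
Thus $S^H$ vanishes on the $z$-axis, and $\gamma(\theta)=(e^{i\theta},0,0)$ is a flat loop. Since $\alpha(\dot\gamma)=ds(i\dot\gamma)=-2$, it is twisted. The curve of finite length produced by the proof below is
\[
\theta\mapsto(e^{i\theta},-\varepsilon e^{-2\theta},0),\qquad\theta\ge0 .
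\]
The same computation shows that the circles in the critical annulus of the worm domain \cite{DF} are twisted flat loops.
\end{Ex}

\begin{Cor}\label{mainCor}
For every $n\ge2$ there is a bounded pseudoconvex domain in $\bC^n$ whose $\Lambda$-metric is incomplete. Its boundary can be chosen real analytic and strictly pseudoconvex outside a single circle.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{incomplThm}]
We regard the loop as a periodic map $\gamma\colon\bR\to\p D$, oriented so that $\oint\alpha(\dot\gamma)<0$. For small $\varepsilon>0$ and $t\ge0$ we put
\[
\delta(t)=\varepsilon\exp\int_0^t\alpha(\dot\gamma),\qquad p(t)=\gamma(t)-\delta(t)\,\nu(\gamma(t)).
\]
Then $\delta(t)$ is the distance from $p(t)$ to $\p D$, and $\delta(t)\le Ce^{-kt}$. We claim that
\begin{equation}\label{claimEq}
g(\dot p(t))\le C\delta(t).
\end{equation}
This proves the theorem, since the curve $p$ then has finite length and leaves every compact subset of $D$.

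Fix $t$, and write $p=p(t)$, $\xi=\gamma(t)$, $\delta=\delta(t)$ and $X=\dot p(t)$. We apply Proposition \ref{varProp} with $\lambda=i(\dot\gamma,ST)$. By flatness, $S\dot\gamma=\la S\dot\gamma,T\ra T$. So \eqref{alphaEq} gives $X=\dot\gamma-\delta\lambda\nu$, and hence
\[
V(z)=\dot\gamma+\lambda(z-\xi).
\]
In particular, $X^H=\dot\gamma$ and $a(\xi)=0$. In \eqref{daEq} we get $da(Y)=0$ for $Y\in H$ by flatness, and $da(T)=i\lambda+(\dot\gamma,ST)=0$. Moreover, the smooth nonnegative function $\cL(V^H)$ on $\p D$ vanishes at $\xi$, and so does its differential. The fields $V$ are bounded independently of $t$. It follows that on $\p D$
\begin{equation}\label{flatEq}
|a(z)|+\cL(V^H)(z)\le C|z-\xi|^2,\qquad |da_z|\le C|z-\xi| .
\end{equation}

If $|z-p|\ge\delta/2$, then $|z-\xi|\le3|z-p|$. By \eqref{flatEq} and Lemma \ref{GreenLem} (ii), the boundary integral in \eqref{varEq} is at most
\[
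C\delta^2\int_{\p D}|z-p|^{2-4n}\,d\sigma\le C\delta^{3-2n}.
\]

To estimate the other integral, we extend $a$ to a function $\hat a$ on $\bar D$ by multiplying $a\circ\pi$ with a fixed cut-off function. Then $|\hat a|\le C|z-\xi|^2$ and $|\nabla\hat a|\le C|z-\xi|$. Let $\chi$ be a smooth function with values in $[0,1]$ and $|\nabla\chi|\le C/\delta$, which vanishes on $B(p,\delta/2)$ and equals $1$ outside $B(p,\delta)$. The function
\[
u_0=\tfrac12\,\chi\,\hat a\,\la\grad G_p,\grad r\ra
\]
has the same boundary values as $u$. By Lemma \ref{GreenLem} (ii), it satisfies $|\nabla u_0|\le C\delta|z-p|^{1-2n}$. Dirichlet's principle now gives
\[
\int_D|\bar\p u|^2\le\int_D|\nabla u_0|^2\le C\delta^2\int_{|z-p|\ge\delta/2}|z-p|^{2-4n}\le C\delta^{4-2n}.
\]
Since $|\Lambda(p)|\ge k\delta^{2-2n}$, formula \eqref{varEq} yields \eqref{claimEq}.
\end{proof}

\subsection{Domains which are weakly pseudoconvex along curves}

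For domains like those of Example \ref{wormEx}, Theorems \ref{complThm} and \ref{incomplThm} together decide the question of completeness.

\begin{Th}\label{iffThm}
Suppose that the weakly pseudoconvex points of $\p D$ form a union $W$ of finitely many disjoint smoothly embedded closed curves, and that \eqref{quadrEq} holds on $\p D$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] The $\Lambda$-metric is complete.
\item[(ii)] No component of $W$ is a twisted flat loop.
\item[(iii)] $D$ has removable twist.
\end{enumerate}
\end{Th}

\begin{proof}
By Theorems \ref{complThm} and \ref{incomplThm}, it remains to show that (ii) implies (iii). Consider the positive semi-definite bilinear form
\[
b(Y,Z)=\la Y,T\ra\la Z,T\ra+\la S^HY^H,S^HZ^H\ra+\la S^H(iY^H),S^H(iZ^H)\ra
\]
on $T\p D$. A component $\gamma$ of $W$ is a flat loop precisely if $\oint b(\dot\gamma,\dot\gamma)=0$, and in that case $\oint\alpha(\dot\gamma)=0$ by (ii). So for each component there is a constant $\kappa$ such that the covector field
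\[
\beta(Y)=\alpha(Y^H)-\kappa\,b(Y,\dot\gamma),\qquad Y\in T_\gamma\p D,
\]
satisfies $\oint\beta(\dot\gamma)=0$. Using tubular neighbourhoods of the components, we find $h\in C^\infty(\p D)$ with $dh=\beta$ at all points of $W$. At these points, and for $Y\in H$,
\[
|\alpha(Y)-dh(Y)|\le C\big(|S^HY|+|S^H(iY)|\big).
\]
The bundle $H$ and the tensors $\alpha$, $dh$ and $S^H$ are smooth. Comparing an arbitrary point $\xi\in\p D$ with a nearest point of $W$, we therefore obtain for $Y\in H_\xi$
\[
|\alpha(Y)-dh(Y)|\le C\big(|S^HY|+|S^H(iY)|+\dist(\xi,W)|Y|\big).
\]
By \eqref{quadrEq}, the right-hand side is at most $C\sqrt{Q(Y)}$.
\end{proof}

\begin{Rem}
We do not obtain a necessary and sufficient condition for arbitrary smooth boundaries. In particular, we do not know whether a domain with real analytic boundary and without twisted flat loops (possibly with corners) is always complete.
\end{Rem}

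\begin{Ex}\label{shearEx}
For $\varepsilon\in\bC$ let $D_n^\varepsilon$ be the image of the domain $D_n$ of Example \ref{wormEx} under the polynomial automorphism
\[
(z,w,z')\mapsto(z,w+\varepsilon z^2,z').
\]
The hypotheses of Theorem \ref{iffThm} are preserved by this map. Along the image of $W$, the complex tangent hyperplane is $\{dw=2\varepsilon z\,dz\}$. For $\varepsilon\ne0$ it is not constant, so the curve is not a flat loop. Hence the $\Lambda$-metric of $D_n^\varepsilon$ is complete if and only if $\varepsilon\ne0$, although all these domains are biholomorphic.
\end{Ex}

\end{document}
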